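\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gd}{\g^{\sigma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{A short proof of the regularity of some symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aizenbud and Gourevitch proved that five families of orthogonal and unitary symmetric pairs are regular over every local field of characteristic zero. We give a proof that does not involve nilpotent orbits. Applying an admissible element to operators of rank one settles every case except $(O_{2n}(\C),O_n(\C)\times O_n(\C))$, and a Gaussian argument reduces that case to the cyclicity of the trace. The same argument verifies the Gelfand--Kazhdan condition for $(GL_n(\C),O_n(\C))$ and $(O_{n+m}(\C),O_n(\C)\times O_m(\C))$ directly, without Harish-Chandra descent.
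\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Regular symmetric pairs were introduced by Aizenbud and Gourevitch in \cite{AG2} as a tool for proving the Gelfand property. The main theorem of their paper \cite{AG3} states that, for quadratic or hermitian spaces $V,W$ over a local field $F$ of characteristic zero, the following pairs are regular:
\begin{gather}
(GL(V),O(V)),\qquad (GL(V),U(V)),\qquad (U(V_D),O(V)), \label{A}\\
(O(V\oplus W),O(V)\times O(W)),\qquad (U(V\oplus W),U(V)\times U(W)). \label{B}
\end{gather}
Here $V_D$ is the hermitian space obtained from a quadratic space $V$ by a quadratic extension $D/F$. Their proof uses a criterion from \cite{AG2}, based on a homogeneity theorem for distributions on the nilpotent cone, and verifies it by computations with graded representations of $sl_2$. After computing descendants and applying generalized Harish-Chandra descent, they conclude that $(GL_n(\C),O_n(\C))$ and $(O_{n+m}(\C),O_n(\C)\times O_m(\C))$ are Gelfand pairs.

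In this paper we prove these results in a more elementary way. Regularity is a condition on \emph{admissible} elements, and such elements must preserve all closed orbits. We observe that preserving the orbits of operators of rank one is already very restrictive. For a pair $(G,H)$ as above, it forces an admissible element to act as an element of $H$, unless $H$ is compact or the pair is $(O_{2n}(\C),O_n(\C)\times O_n(\C))$. The compact case follows by averaging. What remains of the theorem, for all fields together, is one statement: an $O_n(\C)\times O_n(\C)$-invariant distribution on $M_n(\C)$ is invariant under transposition. We prove it by testing the distribution on polynomials times a Gaussian.

For the Gelfand property we view the double cosets as orbits in an open subset of a linear space, namely invertible matrices or pairs of frames. The Gaussian argument then applies to them directly.

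\subsection{Related work}
The Gaussian argument (Lemma \ref{Gauss}) is due to Li, Xiao and Yu \cite[Theorem 3.2]{LXY} and to Ge \cite[\S 2]{Ge}, who use it in their proofs of regularity for complex symmetric pairs. We include its proof. The trace computation in Proposition \ref{Transp} is an orthogonal analogue of their computations for $(Sp_{4n},Sp_{2n}\times Sp_{2n})$; see also \cite{NP} for the invariant theory involved. Both papers work over $\C$ only. They treat the orthogonal pair with equal blocks by the homogeneity method, as a nice pair (cf.\ \cite{Aiz}), and they reach the Gelfand property through descent.

That a pair is regular when its admissible elements act as elements of $H$ is used in \cite{AG3}, and underlies the pleasant pairs of Rubio \cite{Rub}. Those arguments do not exploit the condition on closed orbits. Carmeli \cite{Car} showed that a related condition on closed double cosets is restrictive when $F\ne\C$. Extending a distribution after multiplying it by a power of a semi-invariant, as in Corollary \ref{Open}, is a standard device (cf.\ \cite{GSS}). The main contributions of this paper are the rank one reduction and the direct proof of the Gelfand--Kazhdan condition.

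\subsection{Structure of the paper}
Section \ref{Prel} fixes the terminology and states the facts that we quote. Section \ref{Main} states the results and derives them from the later sections. Section \ref{SecGauss} contains the Gaussian lemma. Regularity is proved in section \ref{SecReg}, and the Gelfand--Kazhdan condition in section \ref{SecGK}. Section \ref{SecDes} recovers the further statements of \cite{AG3} on descendants and tameness. It is not needed for the two main theorems.

\section{Preliminaries and notations}\label{Prel}

\begin{itemize}
\item $F$ is a local field of characteristic zero. Groups are identified with their $F$-points, and ``closed'' refers to the topology of $F$.
\item $D$ denotes a quadratic field extension of $F$, and $\iota\in D^\times$ satisfies $\bar\iota=-\iota$.
\item $E$ is either $F$, with trivial conjugation, or $D$. A \textbf{space} over $E$ is a free $E$-module $V$ of finite rank with a non-degenerate hermitian form $\langle\,,\rangle$, linear in the first variable. We write $q(v)=\langle v,v\rangle$, and denote by $U(V)$ the isometry group and by $S(V)$ the set of self-adjoint operators. Thus for $E=F$ the space is quadratic and $U(V)=O(V)$.
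\item Over archimedean fields distributions are tempered (Schwartz), as in the definitions of \cite{AG2}. By \cite[Theorem 4.0.2]{AG2}, the invariance statements in section \ref{Main} then hold for arbitrary distributions as well.
\end{itemize}

\subsection{Symmetric pairs}
We follow \cite[\S\S 6--7]{AG2}. Let $\theta$ be an involution of a reductive group $G$ and let $H=G^\theta$. Put $\sigma(g)=\theta(g^{-1})$, and let $\gd$ be the $(-1)$-eigenspace of $\theta$ in $\Lie G$. Let $Q\subset\gd$ be the $H$-stable complement to the $H$-fixed vectors, and $R\subset Q$ the set of non-nilpotent elements.

\begin{definition}
An automorphism of a variety on which a group $M$ acts is \textbf{$M$-admissible} if it normalizes the image of $M$, its square lies in this image, and it preserves each closed $M$-orbit. An element $g\in G$ is \textbf{admissible} if $g\sigma(g)$ is central and $\Ad(g)|_{\gd}$ is $H$-admissible.
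\end{definition}

Multiplying $g$ by an element of $H$ changes neither its admissibility nor its action on $H$-invariant distributions.

\begin{definition}
Consider the implication: if $\tau$ fixes all $H$-invariant distributions on $R$, then it fixes all those on $Q$. The pair $(G,H)$ is \textbf{regular} if this holds for $\tau=\Ad(g)$ whenever $g$ is admissible. It is \textbf{weakly linearly tame} if this holds for all linear $H$-admissible $\tau$. It is \textbf{tame} if every $H\times H$-admissible automorphism of the variety $G$ fixes all $H\times H$-invariant distributions.

We call the pair \textbf{strongly regular} if every admissible element fixes all $H$-invariant distributions on $\gd$.
\end{definition}

Strongly regular pairs are regular, since distributions on the subspace $Q$ embed into distributions on $\gd$. A product of strongly regular pairs is strongly regular: the components of an admissible element are admissible, and invariance can be checked on products of test functions, one variable at a time.

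\subsection{Classical facts}
The proof of regularity uses the following facts.
\begin{itemize}
\item[(F1)] The $H$-orbit of a semisimple element of $\gd$ is closed. Indeed, the algebraic orbit is closed \cite{KR}, and the $H$-orbits in its set of $F$-points are open, hence closed.
\item[(F2)] The first fundamental theorem \cite{Weyl}: for a product of groups $O_n(\R)$ and $U(n)$, the invariant polynomials in a collection of matrices and their conjugates are spanned by complete contractions. An orthogonal index is contracted with another index of the same factor, and a unitary index with a conjugate index of the same factor.
\item[(F3)] Polynomials times $e^{-|x|^2}$ are dense in the Schwartz space of $\R^d$ (Hermite expansion).
\end{itemize}

\subsection{Gelfand pairs}
A pair of reductive groups $H\subset G$ is a \textbf{Gelfand pair} (GP1 in \cite{AG3}) if $\dim\operatorname{Hom}_H(\pi,\C)\le1$ for every irreducible admissible representation $\pi$ of $G$. Over $\C$ this refers to smooth Fr\'echet representations of moderate growth. We use the Gelfand--Kazhdan criterion in the same form as \cite{AG3}.

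\begin{theorem}[{\cite[Theorem 2.3.2]{AGS}, \cite[Corollary 8.2.3]{AG2}}]\label{GK}
Let $\tau$ be an involutive anti-automorphism of $G$ that preserves $H$ and each closed conjugacy class of $G$. If $\tau$ fixes all $H\times H$-invariant distributions on $G$, then $(G,H)$ is a Gelfand pair.
\end{theorem}

In section \ref{SecGK} we also use the basic properties of tempered generalized functions on smooth complex varieties (see \cite{AG1} and \cite[Appendix B]{AG2}). They extend from Zariski open subsets. They pull back injectively along surjective algebraic submersions. Those on $G/H$ correspond to the right $H$-invariant ones on $G$.

\section{Main results}\label{Main}

\begin{theorem}\label{ThmReg}
The pairs \eqref{A} and \eqref{B} are strongly regular, and hence regular.
\end{theorem}
\begin{proof}
For the pairs \eqref{A}, admissible elements act on $\gd$ as elements of $H$, by Proposition \ref{PropA} below. The pairs \eqref{B} are treated in Proposition \ref{PropB} below.
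\end{proof}

\begin{theorem}\label{ThmGel}
Let $(G,H)$ be $(GL_n(\C),O_n(\C))$ or $(O_{n+m}(\C),O_n(\C)\times O_m(\C))$. Then all $H\times H$-invariant distributions on $G$ are $\sigma$-invariant, and $(G,H)$ is a Gelfand pair.
\end{theorem}
\begin{proof}
By Propositions \ref{GKGL} and \ref{GKO} below, these distributions are fixed by transposition, which agrees with $\sigma$ up to conjugation by an element of $H$. Transposition preserves $H$ and every conjugacy class of $G$ (for the orthogonal group see \cite[Chapter 4, Proposition I.2]{MVW}). So Theorem \ref{GK} applies.
\end{proof}

Every \textbf{descendant} of $(G,H)$ in the sense of \cite{AG2} is a pair of centralizers $(G_x,H_x)$, where $x\in G$ is semisimple and $\sigma(x)=x$. In section \ref{SecDes} we prove the following complement for all such $x$.

\begin{theorem}\label{ThmDes}
\textup{(i)} The descendants of the pairs \eqref{A} and \eqref{B} are strongly regular.

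\textup{(ii)} The descendants of the pairs \eqref{A} are weakly linearly tame, and the pairs \eqref{A} are tame.
\end{theorem}

\section{Gaussian test functions}\label{SecGauss}

\begin{notation}\label{Setup}
Let $L\subset GL_d(\C)$ be a complex algebraic group, $K\subset L\cap U(d)$ a compact subgroup, and $\tau\in U(d)$ an involution normalizing both. Let $\cP=\C[z,\bar z]$ be the algebra of polynomials on the real space $\C^d$. For $A\in\Lie L$ put
$$\partial_A=\sum_j (Az)_j\frac{\partial}{\partial z_j},\qquad \mu_A=\bar z^{\,t}Az\in\cP .$$
Let $I\subset\cP$ be the ideal generated by the $\mu_A$. The sign $\equiv$ denotes congruence modulo $I$, taken entrywise for matrices. We will consider the condition
\begin{equation}\tag{$*$}\label{star}
P\circ\tau\equiv P\quad\text{for all } P\in\cP^K .
\end{equation}
It is enough to check it on generators of the algebra $\cP^K$.
\end{notation}

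We identify distributions with generalized functions by means of the Lebesgue measure. The operator $\partial_A$ is a complex linear combination of the real vector fields defined by $A$ and $iA$. Hence it annihilates $L$-invariant generalized functions.

\begin{lemma}[cf.\ \cite{LXY,Ge}]\label{Gauss}
Assume \eqref{star}. Let $\zeta$ be a $K$-invariant tempered distribution on $\C^d$ such that $\tau\zeta=-\zeta$ and $\partial_A\zeta\in\C\zeta$ for all $A\in\Lie L$. Then $\zeta=0$.
\end{lemma}
\begin{proof}
Put $\ell(P)=\zeta(Pe^{-|z|^2})$. We have $\partial_Ae^{-|z|^2}=-\mu_Ae^{-|z|^2}$, and $\partial_A$ has constant divergence. So integration by parts gives constants $c_A$ such that
$$\ell(\mu_AP)=\ell(\partial_AP+c_AP)\qquad\text{for all }P\in\cP.$$
Suppose that $\ell$ vanishes in degrees less than $r$, where $r\ge0$. Since $\mu_A$ is quadratic and $\partial_A$ preserves degrees, $\ell$ vanishes on the degree $r$ part of $I$. For $P\in\cP^K$ homogeneous of degree $r$ we get $2\ell(P)=\ell(P-P\circ\tau)=0$. Averaging over $K$ shows that $\ell$ vanishes in degree $r$. By induction $\ell=0$, and $\zeta=0$ by (F3).
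\end{proof}

\begin{proposition}\label{Transp}
Let $L=O_n(\C)\times O_n(\C)$ and $K=O_n(\R)\times O_n(\R)$ act on $M_n(\C)$ by left and right multiplication, and let $\tau(X)=X^t$. Then \eqref{star} holds, and every $L$-invariant distribution on $M_n(\C)$ is $\tau$-invariant.
\end{proposition}
\begin{proof}
The ideal $I$ is generated by $\tr(AX\bar X^t)$ and $\tr(A\bar X^tX)$ with $A$ antisymmetric. Thus
$$X\bar X^t\equiv\bar XX^t,\qquad X^t\bar X\equiv\bar X^tX.$$
By (F2), the algebra $\cP^K$ is generated by the traces
$$\tr(Z_1Z_2^t\cdots Z_{2k-1}Z_{2k}^t),\qquad Z_j\in\{X,\bar X\}.$$
Modulo $I$ any two adjacent $Z_j$ may be interchanged, so the class of the trace does not depend on their order. But $\tau$ only permutes them cyclically:
$$\tr(Z_1^tZ_2\cdots Z_{2k-1}^tZ_{2k})=\tr(Z_2Z_3^t\cdots Z_{2k}Z_1^t).$$
This proves \eqref{star}. If $\xi$ is $L$-invariant, apply Lemma \ref{Gauss} to $\xi-\tau\xi$.
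\end{proof}

\section{Proof of regularity}\label{SecReg}

\subsection{The pairs $(GL(V),O(V))$, $(GL(V),U(V))$ and $(U(V_D),O(V))$}

\begin{proposition}\label{PropA}
For the pairs \eqref{A}, every admissible element is a scalar multiple of an element of $H$.
\end{proposition}

For the first two pairs $\gd=S(V)$, so the claim is contained in the following lemma. For use in section \ref{SecDes}, we also allow here $E=F\times F$, with the conjugation that exchanges the factors.

\begin{lemma}\label{RankOne}
Let $V\neq0$ be a space over $E$ and let $g\in GL(V)$. If $\Ad(g)$ preserves $S(V)$ and each closed $U(V)$-orbit in it, then $g\in E^\times U(V)$.
\end{lemma}
\begin{proof}
The first assumption says that $g^*g$ commutes with $S(V)$. In an orthogonal basis one sees that $S(V)$ generates the $E$-algebra $\End_E(V)$. So $g^*g$ is a scalar $c$.

Choose $v$ with $q(v)\ne0$, and let $p$ be the orthogonal projection onto $Ev$. Its orbit is closed by (F1). After multiplying $g$ by an element of $U(V)$, we may therefore assume that $g$ commutes with $p$. Then $gv=av$ with $a\in E^\times$. Computing $q(gv)$ gives $c=a\bar a$, so $a^{-1}g\in U(V)$.
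\end{proof}

\begin{proof}[Proof of Proposition \ref{PropA} for the third pair]
Here $\sigma(g)=g^t$ and $\gd=\iota S(V)$. If $g$ is admissible, then $g^tg$ is a scalar $c$. Using $\iota p$ in place of $p$, we may again assume that $gv=av$, where $v\in V$, $q(v)\ne0$ and $a\in D^\times$. Then $c=a^2$, and $a\bar a=1$ because $g$ is unitary. So $a^{-1}g$ is both orthogonal and unitary, which means that it lies in $O(V)$.
\end{proof}

\subsection{The pairs $(O(V\oplus W),O(V)\times O(W))$ and $(U(V\oplus W),U(V)\times U(W))$}

\begin{proposition}\label{PropB}
The pairs \eqref{B} are strongly regular.
\end{proposition}
\begin{proof}
Here $\theta=\Ad(\eps)$ with $\eps=1_V\oplus(-1_W)$. Let $g$ be admissible. Then $g\eps g^{-1}$ is a scalar multiple of $\eps$, hence equals $\pm\eps$. If it equals $\eps$, then $g\in H$ and we are done.

Otherwise $g$ exchanges $V$ and $W$. Identify $W$ with $V$ by means of $g$. After multiplying $g$ by an element of $H$ we have
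$$g=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\gd=\left\{\widehat X=\begin{pmatrix}0&-X^*\\X&0\end{pmatrix}:\ X\in\End_E(V)\right\}.$$
The group $H$ acts by $X\mapsto h_2Xh_1^{-1}$, and $g$ acts by $X\mapsto X^*$.

\medskip\noindent
Case 1. $V$ is anisotropic.

Then $H$ is compact. All its orbits are closed, so $g$ preserves each of them. Hence a test function and its translate by $g$ have the same average over $H$. An $H$-invariant distribution therefore takes the same value on both.

\medskip\noindent
Case 2. $V$ is isotropic.

Then $V$ contains a hyperbolic plane, so $q$ takes every value in $F$. Given $c\in F^\times$, choose $v,w\in V$ with $q(v)=1$ and $q(w)=c$, and put $X=\langle\,\cdot\,,v\rangle w$. The operator $\widehat X$ preserves the non-degenerate plane spanned by $(v,0)$ and $(0,w)$, has square $-c$ on it, and vanishes on its orthogonal complement. So $\widehat X$ is semisimple, and by (F1) and admissibility $X^*=h_2Xh_1^{-1}$ for some $(h_1,h_2)\in H$. Comparing images gives $h_2w=av$ with $a\in E$, whence $c=a\bar a$.

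Thus every element of $F^\times$ has the form $a\bar a$. The norms from a quadratic extension of a local field have index two, so $E=F$. Then every element of $F$ is a square, so $F=\C$. In an orthonormal basis of $V$ the required invariance is now Proposition \ref{Transp}.
\end{proof}

This completes the proof of Theorem \ref{ThmReg}.

\section{Proof of the Gelfand property}\label{SecGK}

Lemma \ref{Gauss} allows arbitrary eigenvalues. This lets us apply it to open subsets.

\begin{corollary}\label{Open}
In Notation \ref{Setup}, assume \eqref{star}. Let $f\in\C[z]$ be $L$-semi-invariant and $\tau$-invariant. Then every $L$-invariant tempered generalized function $\xi$ on $\Omega=\{f\ne0\}$ is $\tau$-invariant.
\end{corollary}
\begin{proof}
Extend $\xi-\tau\xi$ to a tempered distribution $\eta$ on $\C^d$. By averaging we may assume that $\eta$ is $K$-invariant and $\tau\eta=-\eta$. Each $\partial_A\eta$ has finite order and is supported in $\{f=0\}$. So for large $k$ we have $|f|^{2k}\partial_A\eta=0$ for $A$ in a basis of $\Lie L$, and hence for all $A$. Since $\partial_A|f|^{2k}$ is a constant multiple of $|f|^{2k}$, Lemma \ref{Gauss} applies to $\zeta=|f|^{2k}\eta$. Thus $\eta$ vanishes on $\Omega$.
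\end{proof}

\subsection{The pair $(GL_n(\C),O_n(\C))$}

\begin{proposition}\label{GKGL}
Transposition fixes every $O_n(\C)\times O_n(\C)$-invariant distribution on $GL_n(\C)$.
\end{proposition}
\begin{proof}
Identify distributions on the group with generalized functions by means of a Haar measure. Then apply Corollary \ref{Open} with $f=\det$ to the action in Proposition \ref{Transp}.
\end{proof}

\subsection{The pair $(O_{n+m}(\C),O_n(\C)\times O_m(\C))$}

\begin{proposition}\label{GKO}
Let $G=O_{n+m}(\C)$ and $H=O_n(\C)\times O_m(\C)$. The map $g\mapsto g^t=g^{-1}$ fixes every $H\times H$-invariant distribution $\xi$ on $G$.
\end{proposition}
\begin{proof}
Consider the space of pairs $(X,Y)$ of complex $(n+m)\times n$ matrices. The group $L=G\times GL_n(\C)\times GL_n(\C)$ acts on it by $(X,Y)\mapsto(gXa^{-1},gYb^{-1})$. Put
$$K=O_{n+m}(\R)\times U(n)\times U(n),\qquad \tau(X,Y)=(Y,X),\qquad f=\det(X^tX)\det(Y^tY).$$
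By Witt's theorem $G/H$ is the variety of non-degenerate $n$-dimensional subspaces of $\C^{n+m}$. Taking column spans thus gives a surjective submersion from $\Omega=\{f\ne0\}$ to $G/H\times G/H$.

View $\xi$ as a generalized function. Then $\xi(g_1^{-1}g_2)$ descends to $G/H\times G/H$, and pulls back to an $L$-invariant tempered generalized function on $\Omega$. This correspondence is injective and takes inversion to $\tau$. By Corollary \ref{Open} it remains to check \eqref{star}.

Put $p_1=X\bar X^t$, $p_2=Y\bar Y^t$, $u=p_1+p_2$ and $v=p_1-p_2$. The three factors of $L$ give the relations
$$u^t\equiv u,\qquad \bar X^tX\equiv0,\qquad \bar Y^tY\equiv0 .$$
The last two imply $\tr v\equiv0$ and $p_1^2\equiv p_2^2\equiv0$, that is, $(u\pm v)^2\equiv0$. Expanding and transposing, we obtain
$$uv\equiv-vu,\qquad uv^t\equiv-v^tu,\qquad v^2\equiv(v^t)^2\equiv-u^2 .$$

By (F2), the algebra $\cP^K$ is generated by traces of words in $p_1,p_2,p_1^t,p_2^t$, or equivalently in $u,u^t,v,v^t$. The involution $\tau$ multiplies such a trace by $(-1)^r$, where $r$ is the total number of letters $v$ and $v^t$. So we must show that the trace lies in $I$ when $r$ is odd. We may replace $u^t$ by $u$.

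If the word contains $u$, rotate it to the form $uM$. Then $uM\equiv-Mu$, so $\tr(uM)\equiv0$. If it does not contain $u$ and $r\ge3$, then it has two equal cyclically adjacent letters, because its length is odd. Replacing them by $-u^2$ leads to the previous case. The only remaining trace is $\tr v=\tr v^t\equiv0$.
\end{proof}

\section{Descendants and tameness}\label{SecDes}

Let $(G,H)$ be one of the pairs \eqref{A}, \eqref{B}. Put $E=F$ if $H$ is orthogonal and $E=D$ if $H$ is unitary. Fix a semisimple $x\in G$ with $\sigma(x)=x$. To prove Theorem \ref{ThmDes} we do not need to classify the groups $G_x$. It is enough to know how $H_x$ and the admissible elements act on $\gd_x$.

\subsection{The linear part of a descendant}

\begin{proposition}\label{Des}
The pair $(G_x,H_x)$ is the product of a pair $(G',H')$ and, only in case \eqref{B}, two further pairs of type \eqref{B}. Moreover, there are finite extensions $F_i/F$ and spaces $V_i$ over $E_i=E\otimes_FF_i$ such that:

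\textup{(a)} the action of $H'$ on $(\g')^\sigma$ is isomorphic to that of $\prod U(V_i)$ on $\bigoplus S(V_i)$;

\textup{(b)} every admissible $g\in G'$ acts on $\bigoplus S(V_i)$ as conjugation by an element of $\prod GL(V_i)$.
\end{proposition}
\begin{proof}
We first construct a space $V'$ over $E$ and a commutative semisimple $F$-algebra $B\subset S(V')$. Its commutant $A\subset\End_E(V')$ will be embedded in the matrix algebra containing $G'$, in such a way that
\begin{equation}\label{model}
H'=\{a\in A: a^*a=1\},\qquad (\g')^\sigma=\delta\cdot\{a\in A: a^*=a\}.
\end{equation}
Here $\delta$ will be invertible, and both $\delta$ and $B$ will commute with $G'$.

\medskip\noindent
Case 1. $G=GL(V)$. Then $x=x^*$. Take $G'=G_x$, $V'=V$, $B=F[x]$ and $\delta=1$.

\medskip\noindent
Case 2. $G=U(V_D)$. Then $x^t=x$ and $\bar x=x^{-1}$. So $x=y+\iota z$, where $y,z\in S(V)$ lie in $D[x]$. Take $G'=G_x$, $V'=V$, $B=F[y,z]$ and $\delta=\iota$.

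\medskip\noindent
Case 3. $G=U(V\oplus W)$. Then $\eps x\eps=x^{-1}=x^*$. We have an orthogonal decomposition
$$V\oplus W=\ker(x-1)\oplus\ker(x+1)\oplus T,\qquad T=\operatorname{im}(x-x^{-1}),$$
stable under $\eps$ and $G_x$. The first two summands give pairs of type \eqref{B}. Take $G'=U(T)_x$.

On $T$ put $y=x+x^{-1}$ and $\delta=x-x^{-1}$. The operator $y$ is self-adjoint and commutes with $\eps$. The operator $\delta$ is invertible, skew-adjoint and anticommutes with $\eps$. Let $V'=T\cap V$ and $B=F[y|_{V'}]$. Then $T=V'\oplus\delta V'$, and we let $a\in A$ act on $T$ by $a(v+\delta w)=av+\delta aw$. Since $\delta^2=y^2-4$, this identifies $A$ with the commutant of $x$ and $\eps$ in $\End_E(T)$. The inverse map is restriction to $V'$, which respects adjoints. Finally, an operator $Z$ commuting with $x$ is skew-adjoint and anticommutes with $\eps$ if and only if $\delta^{-1}Z$ is self-adjoint and commutes with $\eps$. This gives \eqref{model}.

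\medskip
In each case write $B=\prod F_i$ as a product of fields, and let $V'=\bigoplus V_i$ be the corresponding orthogonal decomposition. The form on $V_i$ is the trace, from $E_i$ to $E$, of a unique hermitian form over $E_i$. This form is non-degenerate, so $V_i$ is free even if $E_i=F_i\times F_i$, and it defines the same adjoints. Since $A=\prod\End_{E_i}(V_i)$, we obtain (a).

If $g\in G'$ is admissible, then $\Ad(g)$ preserves $(\g')^\sigma$. Hence it preserves $\bigoplus S(V_i)$ and the $E$-algebra $A$ generated by it. It fixes the center $EB$ of $A$ pointwise. So (b) follows from the Skolem--Noether theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDes}(i)]
By (b) and Lemma \ref{RankOne}, applied over each $F_i$, admissible elements of $G'$ act on $(\g')^\sigma$ as elements of $H'$. The other factors are strongly regular by Proposition \ref{PropB}.
\end{proof}

\subsection{Tameness}
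Here, as in \cite{AG3}, we use two general results of \cite{AG2}.
\begin{itemize}
\item[(T1)] If all descendants of a pair, including the pair itself, are weakly linearly tame, then the pair is tame \cite[Theorem 7.3.3]{AG2}.
\item[(T2)] For every reductive group $M$, the pair $(M\times M,\Delta M)$ is weakly linearly tame \cite[\S 7.6]{AG2}. For this pair $\gd$ is the adjoint representation of $M$.
\end{itemize}
We also need the following lemma. Its proof is the usual Peirce decomposition argument for Jordan algebras.

\begin{lemma}\label{Jordan}
Let $V_i$ be quadratic spaces over finite extensions $F_i/F$. An $F$-linear automorphism $\tau$ of $\bigoplus S(V_i)$ that preserves each closed orbit of $\prod O(V_i)$ is given by an element of this group.
\end{lemma}
\begin{proof}
Semisimple elements are dense in $S(V_i)$. So by (F1), $\tau$ preserves $S(V_i)$ and the $F_i$-valued functions $\tr s^2$ and $\tr s^3$ on it. We may thus consider a single $i$. By polarization, $\tau$ preserves the non-degenerate form $\tr(st)$ and the form $\tr((st+ts)r)$. Hence it is $F_i$-linear and preserves the product $s\circ t=st+ts$.

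Let $p_j$ be the projections onto the lines of an orthogonal basis. Each $\tau(p_j)$ is the orthogonal projection onto a line isometric to the image of $p_j$. These lines are mutually orthogonal, since $\tr(\tau(p_j)\tau(p_k))=0$ for $j\ne k$. After composing $\tau$ with an element of $O(V_i)$, we may therefore assume that it fixes every $p_j$.

For $j\ne k$, the set $S_{jk}=\{s\in S(V_i): p_j\circ s=p_k\circ s=s\}$ is a line on which $\tr s^2$ is not identically zero. So $\tau$ acts on it by a sign. Composing with conjugation by a diagonal matrix of signs, we make $\tau$ trivial on all $S_{1k}$. These lines and the $p_j$ generate $S(V_i)$ under $\circ$, so now $\tau=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDes}(ii)]
Weak linear tameness of $(G_x,H_x)$ depends only on the representation of $H_x$ on $\gd_x$. If $H$ is orthogonal, it follows from Proposition \ref{Des}(a) and Lemma \ref{Jordan}. For $(GL(V),U(V))$ with $V$ hermitian, multiplication by $\iota$ identifies $\gd_x$ with the adjoint representation of $H_x$, and (T2) applies. Tameness now follows from (T1).
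\end{proof}

\end{document}
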